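\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Characterizing the spreading speeds and shapes of reaction-diffusion fronts in stratified media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We study $u_t=\Delta u+f(x,u)$, $(x,y)\in\R^n\times\R$, and determine which functions of the direction are uniform limits of invasion speeds. Let $c(p,q)$ be the speed, extended homogeneously in the wave vector $(p,q)$. A continuous homogeneous function $H\ge0$ is such a limit if and only if it is nondecreasing for the partial order defined by the quantities $(p\cdot\xi)_+^2+q^2$, $|\xi|\le1$. Necessity requires only the exponential stability of the invading state. The reaction may be of any type, and its dependence on $x$ need not be periodic or ergodic. Sufficiency holds within each of the classes of smooth periodic monostable, ignition and bistable reactions. In the plane the condition says that the speed $c^*(\theta)$ does not decrease, and $c^*(\theta)/\sin\theta$ does not increase, as the direction turns towards the strata. We also characterize the limits of spreading shapes in every dimension.
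\end{abstract}

\section{Introduction}

A front moving through a heterogeneous medium has different speeds in different directions, and these speeds determine the shape of the region that it sweeps. Layered materials and habitats cut into strips are the simplest media in which this happens.

In ecology the subject goes back to Shigesada, Kawasaki and Teramoto \cite{SKT}. Kinezaki \emph{et al.} \cite{KKTS} computed the range of a species invading a striped landscape, and found shapes stretched along the stripes. The mathematical theory of pulsating fronts was developed by Berestycki and Hamel \cite{BH} and Weinberger \cite{W}; see \cite{GR} for the bistable case. Rossi \cite{Ro} proved for general reactions that the spreading shape is the Wulff shape of the front speeds.

Liang, Lin and Matano \cite{LLM} treated the KPP equation $u_t=u_{xx}+u_{yy}+b(x)f(u)+g(u)$ with a periodic measure $b\ge0$. They showed that the speed increases as the direction turns towards the strata, that a Dirac comb is the fastest medium of given mass, and that for large periods its spreading shape approaches two parabolic caps. Their arguments use the fact that a KPP speed is given by a linear eigenvalue problem, together with a formula of Nadin \cite{N}.

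Without the KPP condition there is no such formula, and less is known. Periodic speeds are continuous in the direction for monostable and ignition reactions \cite{AG}, and differentiable for moving bistable fronts \cite{Gu}. Ding and Giletti \cite{DG} showed that in fully periodic bistable media the speeds in finitely many rational directions can be prescribed, subject only to having the same sign. For a curvature flow in a striped plane, Lou \cite{Lou} obtained monotone dependence on the angle. Monotonicity properties of $c^*(\theta)/\sin\theta$ appear as a hypothesis in the construction of curved fronts in \cite{GLLW}.

Here we ask which speed functions and which shapes can be produced by
\begin{equation}\label{eq}
u_t=\Delta_xu+u_{yy}+f(x,u),\qquad (x,y)\in\R^n\times\R .
\end{equation}
The medium is layered if $n=1$ and fibred if $n=2$. We answer the question up to uniform approximation. Theorem \ref{th:mono} shows that the speed of every such medium, periodic or not, is monotone for an explicit partial order. Theorem \ref{th:char} shows that there is no other constraint, even for smooth periodic reactions of any one of the three classical types. Corollaries \ref{cor:plane} and \ref{cor:shape} restate the answer for the plane and for spreading shapes.

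Fronts need not exist in general media \cite{NRRZ}, so the proof of monotonicity does not use them. We hold an interface in place by a forcing outside a large box, and differentiate its position with respect to the wave vector. The derivative is estimated by testing against the logarithm of the ratio of two positive solutions of adjoint equations. Liu and Lou \cite{LL} used this test function for principal eigenvalues with an incompressible drift. The resulting estimate is analogous to Kaimanovich's inequality between the drift and the entropy of Brownian motion \cite{K}.

For the converse we place elementary reactions on different ranges of $u$; stacked reactions also occur in \cite{DG,GR}. We then insert walls which a front crosses quickly only if all its levels arrive together, and only in one direction. Lower bounds come from recursions of Weinberger's type \cite{W}.

Section \ref{s:main} contains the statements and Section \ref{s:prel} some elementary lemmas. The entropy inequality is proved in Section \ref{s:entropy}. Sections \ref{s:upper} and \ref{s:constr} contain the construction, and Section \ref{s:proofs} completes the proofs.

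\section{Notation and main results}\label{s:main}
\subsection{Basic notation}

We write $N=n+1$, $z=(x,y)$ and $k=(p,q)\in\R^n\times\R$, and identify $\nu\in\R^n$ with $(\nu,0)$. The solution operator of \eqref{eq} is $Q_t$. Our hypotheses are as follows.
\begin{enumerate}
\item[(F1)] $f$ is measurable in $x$ and $K$-Lipschitz in $u$, where $K\ge1$, and $f(x,0)=0$. There are a bounded steady state $P(x)$ and a constant $\eta_0\in(0,\inf P)$ such that $Q_t(P-\eta_0)\to P$ uniformly as $t\to\infty$.
\item[(F2)] This convergence is exponentially fast.
\end{enumerate}
Exponential convergence holds, for example, if $P\equiv1$ and $f_u\le-\mu<0$ near $u=1$, or if $f$ and $P$ are periodic and $P$ is linearly stable. Nothing is assumed about the stability of $0$ or about intermediate states.

A \textbf{seed} is a measurable function $\ell(x)\ge0$ with $\inf(P-\ell)>0$ and $Q_t\ell\to P$ uniformly. For a given $k\ne0$ we set $[\ell]_\zeta=\ell\,\one_{\{k\cdot z\le\zeta\}}$.

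\begin{definition}
Assume (F1) and let $\ell$ be a seed. The \textbf{speed} $c(k)=c_f(k)$ is the supremum of the numbers $c$ such that, for every $A>0$,
\begin{equation}\label{speed}
\lim_{T\to\infty}\ \sup\big\{P(x)-Q_T[\ell]_\zeta(z):\ \zeta\in\R,\ k\cdot z\le\zeta+cT,\ |x|\le AT\big\}=0 .
\end{equation}
We put $c(0)=0$.
\end{definition}

The function $c$ is positively homogeneous of degree one and even in $q$. By Lemma \ref{lem:speed} it is Lipschitz and does not depend on $\ell$. If the equation homogenizes, as in the random media of \cite{LZ}, then $c$ is the effective speed. If $f$ and $P$ are periodic, the restriction $|x|\le AT$ can be dropped.

Consider smooth periodic reactions with $P\equiv1$ and $f_u(x,1)<0$. We call such a reaction
\begin{itemize}
\item \textbf{monostable} if $f>0$ for $0<u<1$ and $f_u(x,0)>0$;
\item of \textbf{ignition} type if $f=0$ for $0\le u\le\vartheta$ and $f>0$ for $\vartheta<u<1$;
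\item \textbf{bistable} if $f<0$ for $0<u<\vartheta$, $f>0$ for $\vartheta<u<1$, $f_u(x,0)<0$, and every periodic steady state strictly between $0$ and $1$ is linearly unstable.
\end{itemize}
Here $\vartheta\in(0,1)$. In these cases $c(k)$, $|k|=1$, is the minimal or the unique speed of pulsating fronts \cite{AG,BH,GR,W}. If it is positive in all directions, invading solutions with compactly supported data spread with the asymptotic shape \cite{Ro}
\[
W_c=\{z:\ k\cdot z\le c(k)\ \text{for all }k\}.
\]

\begin{definition}
For $\xi\in\R^n$ let $N_\xi(k)=\sqrt{(p\cdot\xi)_+^2+q^2}$. We write $k\preceq k'$ if
\[
N_\xi(k)\le N_\xi(k')\quad\text{for all }|\xi|\le1 .
\]
A continuous function $H:\R^N\to[0,\infty)$, positively homogeneous of degree one, is \textbf{admissible} if $k\preceq k'$ implies $H(k)\le H(k')$.
\end{definition}

It is enough to test $\xi=0$ and unit vectors, because $N_{t\xi}^2=(1-t^2)N_0^2+t^2N_\xi^2$ for $0\le t\le1$.

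\subsection{Main results}

\begin{theorem}[Monotonicity]\label{th:mono}
If {\rm(F1)} and {\rm(F2)} hold, then $\max(c,0)$ is admissible.
\end{theorem}

\begin{theorem}[Characterization of speeds]\label{th:char}
Let $H\ge0$ be continuous and positively homogeneous of degree one. The following statements are equivalent, limits being uniform on the unit sphere:
\begin{enumerate}
\item[\rm(i)] $H$ is admissible;
\item[\rm(ii)] $H$ is a limit of speeds of reactions satisfying {\rm(F1)} and {\rm(F2)};
\item[\rm(iii)] $H$ is a limit of speeds of periodic monostable reactions;
\item[\rm(iv)] $H$ is a limit of speeds of periodic ignition reactions;
\item[\rm(v)] $H$ is a limit of speeds of periodic bistable reactions.
\end{enumerate}
\end{theorem}

\begin{corol}[Two-dimensional stratified media]\label{cor:plane}
Let $n=1$ and $H^*(\theta)=H(\cos\theta,\sin\theta)$. Then {\rm(i)--(v)} hold if and only if $H^*$ is even and
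\begin{enumerate}
\item[\rm(a)] $H^*(\theta)$ is nondecreasing on $[0,\frac\pi2]$ and nonincreasing on $[\frac\pi2,\pi]$;
\item[\rm(b)] $H^*(\theta)/\sin\theta$ is nonincreasing on $(0,\frac\pi2]$ and nondecreasing on $[\frac\pi2,\pi)$.
\end{enumerate}
\end{corol}

For $z=(x,y)$ put
\[
C_z=\{(\lambda x,y'):\ 0\le\lambda\le1,\ \lambda^2|x|^2+y'^2\le|z|^2\}.
\]
We call a convex body $W$ with $0$ in its interior \textbf{elongated} if $C_z\subset W$ for all $z\in W$. This means that $W$ is symmetric under $y\mapsto-y$, and that its radius does not decrease along any meridian from the equator $\{y=0\}$ to a pole.

\begin{corol}[Characterization of shapes]\label{cor:shape}
If {\rm(F1)} and {\rm(F2)} hold and $c>0$ on the unit sphere, then $W_c$ is elongated. Conversely, every elongated body is a Hausdorff limit of spreading shapes of periodic monostable reactions. The same is true for ignition and for bistable reactions.
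\end{corol}

\begin{remark}
Periodic KPP speeds are convex in $k$ and satisfy $c(-k)=c(k)$. Admissible functions need not have either property; examples are $\min(|k|,2|q|)$ and $N_\xi$ with $|\xi|=1$. So both properties fail for some smooth monostable media in the striped plane.
\end{remark}

\begin{remark}
The periods in (iii)--(v) depend on the accuracy of the approximation. Passing to the closure is necessary, since speeds are Lipschitz and admissible functions need not be. We do not treat measure-valued coefficients or variable diffusivity.
\end{remark}

\section{Elementary properties of the speed and of the order}\label{s:prel}

Set $M=(K+2)\sqrt N$.

\begin{lemma}[Locality]\label{lem:loc}
In $(0,T]\times B_r(z_0)$, let $\tilde u$ be a subsolution of \eqref{eq} and $u$ a supersolution of the equation with reaction $f-\eps$, where $\eps\ge0$. Suppose that $\tilde u-u\le C_0$, and that $\tilde u-u\le\eps$ at $t=0$. Then
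\[
(\tilde u-u)(T,z_0)\le e^{(K+1)T}\big(\eps+2NC_0e^{-r/\sqrt N}\big).
\]
For $\eps=0$ and $r=MT$ the right-hand side is $2NC_0e^{-T}$.
\end{lemma}

\begin{proof}
The difference $w=\tilde u-u$ satisfies $w_t\le\Delta w+K|w|+\eps$. Compare it with $e^{(K+1)t}\big(\eps+2C_0e^{-r/\sqrt N}\sum_i\cosh(z_i-z_{0,i})\big)$.
\end{proof}

\begin{lemma}\label{lem:speed}
Assume {\rm(F1)}. In {\rm(ii)--(iv)} assume also that the reactions, $P$ and the seeds are periodic.
\begin{enumerate}
\item[\rm(i)] $c$ does not depend on the seed, and $|c(k)-c(k')|\le M|k-k'|$.
\item[\rm(ii)] Let $c>c_1$ on a compact set $\Gamma\not\ni0$, and let $\delta>0$. For all large $T$, all $k\in\Gamma$ and all $\zeta$, we have $Q_T[\ell]_\zeta\ge P-\delta$ on $\{k\cdot z\le\zeta+c_1T\}$.
\item[\rm(iii)] If there are $T,C>0$ with $Q_{jT}[\ell]_C\ge[\ell]_{c_1jT-C}$ for all $j\in\mathbb N$, then $c(k)\ge c_1$.
\item[\rm(iv)] If $f_j\to f$ uniformly, with common $K$ and $P$ and a common seed, then $\liminf c_{f_j}\ge c_f$ locally uniformly.
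\end{enumerate}
\end{lemma}

\begin{proof}
Given seeds $\ell,\ell'$, there is $T_0$ with $\inf(Q_{T_0}\ell-\ell')>0$. Lemma \ref{lem:loc} gives $Q_{T_0}[\ell]_\zeta\ge[\ell']_{\zeta-C}$ for some $C$, so the seed is irrelevant. Comparison with $0$ and with $Q_t\ell$ in balls of radius $MT$ gives $|c(k)|\le M|k|$.

Let $c_1+M|k-k'|\le c_2<c(k')$ and $k\cdot z_0\le\zeta+c_1T$. Inside $B_{MT}(z_0)$, the half-space $\{k\cdot z\le\zeta\}$ contains $\{k'\cdot(z-z_0)\le-c_2T\}$. Hence \eqref{speed} for $(k',c_2)$ implies \eqref{speed} for $(k,c_1)$, uniformly in such $k$. This proves (i), and (ii) follows by compactness.

In (iii), lattice translations give $Q_{jT}[\ell]_\zeta\ge[\ell]_{\zeta+c_1jT-C'}$ for all $\zeta$. Apply $Q_t$ with $t\in[T',T'+T]$ and $T'$ large, and use Lemma \ref{lem:loc}.

For (iv), let $c_1<c_f(k)$. By (ii) there are $T,\delta>0$ with $Q_T[\ell]_\zeta\ge\ell+\delta$ on $\{k\cdot z\le\zeta+c_1T\}$. For large $j$ the solution operator of $f_j$ therefore satisfies $Q_T[\ell]_\zeta\ge[\ell]_{\zeta+c_1T}$ for all $\zeta$. Now use (iii) and (i).
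\end{proof}

We call a curve $k(\tau)$ \textbf{ascending} if $p$ and $q^2$ are piecewise smooth and
\begin{equation}\label{asc}
\frac{d}{d\tau}\,q^2\ \ge\ |p|\,|\dot p|-p\cdot\dot p .
\end{equation}
The following curves are ascending:
\begin{enumerate}
\item[(C1)] $q^2$ increases and $p$ is fixed;
\item[(C2)] $p$ moves radially outwards and $q$ is fixed;
\item[(C3)] $p$ moves radially inwards and $|k|$ is fixed;
\item[(C4)] $p=(a_1e^{-\tau},a_2e^{\tau},0,\dots,0)$ in some orthonormal basis, and $p_1^2+q^2$ is fixed.
\end{enumerate}

\begin{lemma}\label{lem:order}
Let $q,q'\ge0$. Then $k\preceq k'$ if and only if an ascending curve leads from $k$ to $k'$. It can be composed of arcs of types {\rm(C1)--(C4)}.
\end{lemma}

\begin{proof}
For $|\xi|\le1$ we have $2(p\cdot\xi)(\dot p\cdot\xi)\ge p\cdot\dot p-|p||\dot p|$, and the right-hand side is nonpositive. So every $N_\xi^2$ is nondecreasing along an ascending curve.

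Conversely, let $k\preceq k'$. If $p\cdot p'\le0$, then $|k|\le q'$. We go to $(0,|k|)$ by (C3) and continue by (C1) and (C2). If $p\cdot p'>0$ and $p,p'$ are parallel, we use (C2) or (C3), followed by (C1).

In the remaining case the form $p\otimes p-p'\otimes p'$ is indefinite on the plane spanned by $p,p'$. In an orthonormal basis that diagonalizes it,
\[
p_1p_2=p_1'p_2',\qquad p_1^2>p_1'^2,\qquad p_2^2<p_2'^2 .
\]
If $p_1p_2=0$, then $p_2=p_1'=0$, contrary to $p\cdot p'>0$. So we may assume $p_1,p_2>0$, and then $p_1',p_2'>0$. An arc (C4) leads from $p$ to $p'$. Since $p_1^2+q^2\le p_1'^2+q'^2$, we can finish by (C1).
\end{proof}

\section{An entropy inequality and the comparison of speeds}\label{s:entropy}

In this section we assume (F1) and (F2). We fix a smooth curve $k(\tau)$, $0\le\tau\le1$, along which $q>0$ and \eqref{asc} is strict.

\begin{pro}\label{pro:mono}
If $c(k(0))>1$, then $c(k(1))\ge1$.
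\end{pro}

\subsection{The pinned problem}

Redefine $f(x,u)=-u$ for $u\le0$ and $f(x,u)=f(x,P)-(u-P)$ for $u\ge P(x)$. The pinned problem has a centre $x_0\in\R^n$, a large size $R$, a small parameter $\eps>0$ and a height $h\in[R,R^{3/2}]$. We describe it in coordinates in which $x_0=0$. The positive constants $C,\mu$, and the meaning of ``large'' and ``small'', do not depend on $x_0,R,\eps,h$, or on $k$ in a neighbourhood of the curve.

By mollifying in $u$ and subtracting a constant, choose $\tilde f$ smooth and $K$-Lipschitz in $u$ with
\[
f-4K\eps\le\tilde f\le f-2K\eps .
\]
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
\[
\chi_+(x,s)=\begin{cases}\chi(s+R^2),&|x|<R,\\ \chi(s),&R\le|x|\le2R,\\ 0,&|x|>2R,\end{cases}
\qquad
\chi_-(x,s)=\begin{cases}1-\chi(s-h),&|x|\le2R,\\ 1,&|x|>2R,\end{cases}
\]
\[
F(x,s,u)=\tilde f(x,u)+(K+2)\big[\chi_+\,(P-\eps-u)-\chi_-\,(u+1)\big].
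\]
Then $F$ is nonincreasing in $s$ for $-1\le u\le P-\eps$. Moreover $F_u\le-2$ outside the compact set $E=\{|x|\le2R,\ -R^2\le s\le h+1\}$. With $D=(\nabla_x+p\,\partial_s,\ q\,\partial_s)$, consider
\begin{equation}\label{pinned}
D\cdot D\phi+\phi_s+F(x,s,\phi)=0\quad\text{in }\R^n\times\R .
\end{equation}
This equation is uniformly elliptic because $q>0$. It says that $\phi(x,k\cdot z-t)$ solves $u_t=\Delta u+F(x,k\cdot z-t,u)$.

We use the following fact, obtained by comparison with a sum of hyperbolic cosines.
\begin{enumerate}
\item[$(*)$] If $w\le C$ in a ball of radius $d$, and $D\cdot Dw+w_s\ge w$ wherever $w>0$, then $w\le Ce^{-\mu d}$ at the centre.
\end{enumerate}
For $u\ge P-\eps$ we have $F\le f(x,P)-(u-P+\eps)$. So $P-\eps$ is a supersolution of \eqref{pinned}, and by $(*)$ it lies above every bounded solution. The constant $-1$ is a strict subsolution. Monotone iteration from $P-\eps$ gives a maximal bounded solution $\phi$, and
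\[
-1<\phi\le P-\eps,\qquad \phi_s\le0,\qquad |\nabla\phi|\le C .
\]
Applying $(*)$ in a ball of radius $d$, we find at its centre
\begin{align}
\phi&\ge P-C\eps-Ce^{-\mu d}&&\text{if $\chi_+=1$ in the ball},\label{e1}\\
\phi&\ge-C\eps-Ce^{-\mu d}&&\text{if $\chi_-=0$ in the ball},\label{e2}\\
\phi&\le-\tfrac12+Ce^{-\mu d}&&\text{if $\chi_-=1$ in the ball}.\label{e3}
\end{align}
In particular $\phi\le0$ for $s\ge2h$.

Let $\eta=\eta_0/4$. Choose a smooth nondecreasing $G$ with $G=0$ on $(-\infty,-3\eta]$ and $G=1$ on $[-2\eta,\infty)$. Let $\omega(x)$ be the uniform probability density on a ball about $0$ of fixed radius at most $1$. We take the radius so small that $\phi-P$ varies by at most $\eta$ on this ball for each $s$. The \textbf{position} of the interface is
\[
S(k,h)=\iint\omega(x)\big[G(\phi-P)-\one_{\{s<0\}}\big]\,ds\,dx .
\]
By \eqref{e1} and \eqref{e3} the integrand vanishes unless $-2R^2\le s\le2h$, also after a uniformly small perturbation of $\phi$. Limits of solutions are solutions and $\phi$ is maximal, so $S$ is upper semicontinuous. Since $\phi_s\le0$,
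\begin{equation}\label{point}
\phi(0,s)\ge P(0)-\eta_0\quad\text{for all } s\le S .
\end{equation}

\subsection{The entropy inequality}

\begin{lemma}\label{lem:entropy}
At every $(k,h)$, the function $S$ is touched from below by a $C^1$ function. Its gradient $(v,\varpi)$, where $v=(a,b)\in\R^n\times\R$, satisfies $0\le\varpi\le1$. There are $I\ge0$ and $J>0$ such that
\begin{equation}\label{three}
|v|^2\le IJ,\qquad J\le k\cdot v+\varpi h+|S|+1,\qquad I\le\frac bq+\log J+C\log R .
\end{equation}
If $|S|\le R$, then also
\begin{equation}\label{far}
R\le C(I+J+\varpi h).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: linearization.} Let $\mathcal L=D\cdot D+\partial_s+F_u(x,s,\phi)$ and $\psi=-\phi_s$. Then
\[
\mathcal L\psi=-g,\qquad g=-F_s(x,s,\phi)=g_++g_- ,
\]
where the bounded functions $g_\pm\ge0$ come from differentiating $\chi_\pm$. The support of $g_+$ lies in
\[
\{|x|\le R,\ -R^2\le s\le1-R^2\}\cup\{R\le|x|\le2R,\ 0\le s\le1\}.
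\]
The function $g_-=\partial_hF$ is supported in $\{|x|\le2R,\ h\le s\le h+1\}$ and is not identically zero. Hence $\psi>0$.

The operator $\mathcal L$ satisfies the maximum principle. Indeed, suppose that $w$ is bounded, positive somewhere, and $\mathcal Lw\ge0$. Since $F_u\le-2$ outside $E$, the number $\lambda=\max_Ew/\psi$ is positive and $\lambda\psi-w\ge0$ everywhere. This function has a zero and satisfies $\mathcal L(\lambda\psi-w)\le-\lambda g$, contrary to the strong maximum principle.

For $1<r<\infty$, the map $\mathcal L:W^{2,r}\to L^r$ is a compact perturbation of an isomorphism. It is therefore invertible, and $-\mathcal L^{-1}$ and its adjoint preserve positivity. Define $\psi^*>0$ by
\[
\mathcal L^*\psi^*=-g^*,\qquad g^*=\omega\,G'(\phi-P).
\]
The functions $\psi,\psi^*$ and their gradients decay exponentially. Outside a compact set they solve homogeneous equations, so their logarithms are globally Lipschitz by Harnack's inequality. This justifies the integrations by parts below. Put
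\[
\rho=\psi\psi^*,\qquad\Theta=\log(\psi^*/\psi),\qquad \mu_0=\psi g^*,\qquad\mu_1=\psi^*g .
\]
Since $\mu_0=-\omega\,\partial_sG(\phi-P)$, we have $\int\mu_0=1$ and $\int s\mu_0=S$. By duality $\int\mu_1=1$.

Apply the implicit function theorem in $W^{2,r}$, $r>N$, to perturbations of $\phi$. It gives a $C^1$ family of solutions for nearby $(k,h)$. They lie below the maximal solutions, so their position touches $S$ from below. Differentiating \eqref{pinned} along the family gives $\mathcal L\dot\phi=2\dot k\cdot D\psi-\dot h\,g_-$. The derivative of the position is $\int g^*\dot\phi=-\int\psi^*\mathcal L\dot\phi$. Thus
\[
v=-2\int\psi^*D\psi=\int\rho\,D\Theta,\qquad \varpi=\int\psi^*g_-\in[0,1].
\]

\emph{Step 2: three test functions.} Set $J=\int\rho$ and $I=\int\rho|D\Theta|^2$. Then $|v|^2\le IJ$ by the Schwarz inequality. Computing $\psi\mathcal L^*\psi^*-\psi^*\mathcal L\psi$, we get $D\cdot(\rho D\Theta)-\rho_s=\mu_1-\mu_0$. Hence, for every Lipschitz function $Z$,
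\begin{equation}\label{test}
\int\rho\,D\Theta\cdot DZ-\int\rho\,Z_s=\int Z\mu_0-\int Z\mu_1 .
\end{equation}

Take $Z=s$. Then $k\cdot v-J=S-\int s\mu_1$, and $\int s\mu_1\le1+\varpi h$. This gives the second inequality in \eqref{three}.

Take $Z=\Theta$. The last component of $D\Theta$ is $q\Theta_s$; this is where invariance in $y$ is used. So the left-hand side of \eqref{test} equals $I-b/q$. By Jensen's inequality,
\begin{align*}
\int\Theta\mu_0&=\int\log\frac{\psi^*}{g^*}\,\mu_0+\int\log\frac{g^*}{\psi}\,\mu_0\le\log J+\log\int(g^*)^2,\\
-\int\Theta\mu_1&\le\log\int\psi g .
\end{align*}
The last two integrals have bounded integrands, supported in sets of volume at most $R^C$. This proves the third inequality.

Finally take $Z=|x|+s_-/R$, where $s_-=\max(-s,0)$. On the support of $g_+$ we have $Z\ge R-1$, so $\int Z\mu_1\ge(R-1)(1-\varpi)$. If $|S|\le R$, then
\[
\int Z\mu_0\le1+(2h+|S|)/R\le2+2\sqrt R .
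\]
The left-hand side of \eqref{test} is at most $C(\sqrt{IJ}+J)$ in absolute value. As $\varpi R\le\varpi h$, we obtain \eqref{far}.
\end{proof}

\begin{lemma}\label{lem:advance}
There are $\beta>0$ and $\gamma\in(0,\frac12)$ with the following property. Let $S(\tau)=S(k(\tau),Re^{\beta\tau})$. If $R$ is large and $S(0)\ge-\gamma R$, then $S(1)\ge\gamma R$.
\end{lemma}

\begin{proof}
We first claim that there is $\kappa>0$ such that, at every point of the curve, the conditions
\begin{equation}\label{cone}
|v|+\sigma=1,\quad\sigma\ge0,\quad \frac bq+\kappa\ge0,\quad |v|^2\le(k\cdot v+\sigma+\kappa)\Big(\frac bq+\kappa\Big)
\end{equation}
imply $v\cdot\dot k+\sigma/\kappa\ge\kappa$. Otherwise we let $\kappa\to0$ and obtain a point of the curve and a unit vector $v=(a,b)$ with
\[
b\ge0,\qquad q|v|^2\le(k\cdot v)\,b,\qquad v\cdot\dot k\le0 .
\]
Then $b>0$ and $q|a|^2\le b\,p\cdot a$, that is, $|2qa-bp|\le b|p|$. It follows that
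\[
2q\,v\cdot\dot k=(2qa-bp)\cdot\dot p+b\,(p\cdot\dot p+2q\dot q)\ge b\,\big(2q\dot q+p\cdot\dot p-|p||\dot p|\big)>0,
\]
a contradiction. We take $\beta=1/\kappa$.

Suppose that $|S(\tau)|\le\gamma R$. With the notation of Lemma \ref{lem:entropy}, put $m=|v|+\varpi h$. Since $\log J\le\log R+J/R$, for large $R$ we have
\[
J\le k\cdot v+\varpi h+2\gamma R,\qquad I\le b/q+J/R+\gamma R .
\]
By \eqref{far}, $R\le C(m+\gamma R)$. So $R\le C_1m$ if $\gamma$ is small, and then
\[
J\le k\cdot v+\varpi h+C\gamma m,\qquad I\le b/q+C\gamma m .
\]
Fix $\gamma$ so small that also $C\gamma\le\kappa$ and $3C_1\gamma\le\kappa$. Then $(v/m,\varpi h/m)$ satisfies \eqref{cone}. Hence the function touching $S$ from below at $\tau$ has derivative
\[
v\cdot\dot k+\beta\varpi h\ge\kappa m\ge3\gamma R .
\]

By upper semicontinuity there is a largest $\tau_0$ with $S(\tau_0)\ge(2\tau_0-1)\gamma R$. If $\tau_0<1$, this inequality persists to the right of $\tau_0$. When it is strict, this follows from the continuity of the touching function. When it is an equality, it follows from the bound on the derivative. Hence $\tau_0=1$.
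\end{proof}

\subsection{Proof of Proposition \ref{pro:mono}}

By (F2) and Lemma \ref{lem:loc}, every solution $0\le u\le P$ of \eqref{eq} satisfies
\begin{equation}\label{relax}
u(t)\ge P-\eta_0\ \text{on }B_{Mt'}(z)\quad\Longrightarrow\quad u(t+t',z)\ge P(x)-C_2e^{-\mu t'} .
\end{equation}
Fix $\delta_1>0$ with $(M|k(1)|+2)\delta_1\le\gamma$ and $M\delta_1\le1$. Put $T_1=\delta_1R$ and $\eps=C_2e^{-\mu T_1}$. Let $A>0$ be given. We consider all centres $|x_0|\le AR$ and let $R$ be large, depending on $A$.

\medskip
\emph{Step 1: $S(0)\ge-\gamma R$ for all these centres.} Let $k=k(0)$, $h=R$, $1<c_1<c(k)$ and $T=\delta R$, where $\delta>0$ is small and fixed. Consider the statement
\begin{equation}\label{slide}
\phi\ge P-\eta\quad\text{on }\{|x-x_0|\le\tfrac32R,\ s\le\zeta\}.
\end{equation}
By \eqref{e1} it holds for $\zeta=-2R^2$. Suppose that it holds for some $\zeta\le-\gamma R$. By \eqref{e1} it then extends to $|x-x_0|\le\frac74R$.

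Let $|x_1-x_0|\le\frac32R$ and $k\cdot z_1\le\zeta+c_1T$. If $\delta$ is small, then $|x-x_0|\le\frac74R$ and $k\cdot z-t\le\frac12R$ in $[0,T]\times B_{MT}(z_1)$. There $U=\phi(x,k\cdot z-t)$ is a supersolution for the reaction $f-4K\eps$. By \eqref{e2},
\[
U(0,\cdot)\ge[P-\eta]_\zeta-C\eps-Ce^{-\mu R/4}\quad\text{in }B_{MT}(z_1).
\]
Lemma \ref{lem:loc} gives
\[
U(T,z_1)\ge Q_T[P-\eta]_\zeta(z_1)-Ce^{(K+1)T}\big(\eps+e^{-\mu R/4}\big)-Ce^{-T}.
\]
For small $\delta$ the error terms tend to zero as $R\to\infty$. Since $|x_1|\le(A+2)T/\delta$, \eqref{speed} gives $U(T,z_1)\ge P(x_1)-\eta$ for large $R$. Thus \eqref{slide} holds with $\zeta+(c_1-1)T$ in place of $\zeta$. By iteration it holds for $\zeta=-\gamma R$, as required.

\medskip
\emph{Step 2: return to the Cauchy problem.} Now let $k=k(1)$ and $h=e^\beta R$, and write $\phi^{x_0}$ for the solution with centre $x_0$. Step 1, Lemma \ref{lem:advance} and \eqref{point} give
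\begin{equation}\label{ahead}
\phi^{x_0}(x_0,s)\ge P(x_0)-\eta_0\quad\text{for }s\le\gamma R,\ |x_0|\le AR .
\end{equation}
Let $u$ solve \eqref{eq} with $u(-T_1)=[P-\eta_0]_{3h}$. By \eqref{relax}, $u\ge P-\eps$ for $0\le t\le T_1$ and $k\cdot z\le2h$. In particular $u(0,z)\ge\phi^{x_0}(x,k\cdot z)$ for all $x_0$ and $z$. We claim that, for all $j\ge1$,
\begin{equation}\label{induct}
u\ge P-\eps\quad\text{if }0\le t\le jT_1,\quad k\cdot z\le t+1,\quad|x|\le(A-3j)R .
\end{equation}
We have just seen this for $j=1$. Suppose that it holds for $j$, and let $|x_0|\le(A-3j-2)R$. For $0\le t\le jT_1$, both forcing terms in $F$ are nonpositive along $u$, and $\tilde f\le f$. The comparison principle gives $u\ge\phi^{x_0}(x,k\cdot z-t)$ on this time interval. By \eqref{ahead},
\[
u\ge P-\eta_0\quad\text{if }0\le t\le jT_1,\quad k\cdot z\le t+\gamma R,\quad|x|\le(A-3j-2)R .
\]
Now \eqref{relax} with $t'=T_1$ proves \eqref{induct} for $j+1$.

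Put $T=(j+1)T_1$ and translate in $y$. For all $\zeta$ we obtain $Q_T[P-\eta_0]_\zeta\ge P-\eps$ on the set
\[
k\cdot z\le\zeta+\Big(1-\frac{1+3e^\beta/\delta_1}{j+1}\Big)T,\qquad|x|\le\frac{A-3j}{(j+1)\delta_1}\,T .
\]
Choose $j$ large, then $A$ large, and let $R\to\infty$. This proves \eqref{speed} for every $c<1$. \qed

\section{Upper barriers}\label{s:upper}

Let $\G$ be the class of smooth functions $f\ge0$ on $\R^n\times\R$ which are $L\Z^n$-periodic for some $L\in\mathbb N$ and vanish for $u$ outside a compact subset of $(0,\infty)$. We write $\sigma=t-k\cdot z$.

Supersolutions are continuous, defined for all $t\in\R$, and understood in the sense of distributions. We use the usual rule for finite minima. Suppose that $(\partial_t-\Delta)w_i\ge g_i$, and that $g_i\ge g$ wherever $w_i$ is minimal, with $g_i$ and $g$ continuous. Then $(\partial_t-\Delta)\min_iw_i\ge g$.

\begin{definition}
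A reaction $f\in\G$ is \textbf{slow} on a compact set $\Gamma\subset\R^N$ if there are $\eps,\mu,C>0$ such that for each $k\in\Gamma$ there is $w$ with
\[
w_t-\Delta w\ge f(x,w)+2\eps w,\qquad C^{-1}e^{\mu\sigma}\le w\le Ce^{\mu\sigma}.
\]
\end{definition}

The following property is immediate.
\begin{enumerate}
\item[(S)] Suppose that $\tilde f\le f+\eps u$ for $u\ge0$. If $\tilde f\in\G$, it is slow on $\Gamma$. If it satisfies (F1), then $c_{\tilde f}\le1$ on $\Gamma$. The same $\eps$ works for all the reactions $\omega f(x,u/\omega)$, $\omega>0$.
\end{enumerate}

Put $f^\eta(x,u)=\max_{0\le v\le\eta}f(x,u+v)$, and let $f=0$ for $u\ge m$. A \textbf{barrier} at $k$ with constants $(\eta,\lambda,C)$ is a function $w$ such that
\[
w_t-\Delta w\ge f^\eta(x,w),\qquad0\le w\le\min(m,Ce^{\lambda\sigma}),\qquad w=m\ \text{ for }\sigma\ge0 .
\]

\begin{lemma}\label{lem:barrier}
The reaction $f$ is slow on $\Gamma$ if and only if it has barriers at all $k\in\Gamma$ with common positive constants. In particular, if $f$ is slow on two sets, it is slow on their union.
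\end{lemma}

\begin{proof}
Let $f$ be slow. For small $\eta$ we have $f^\eta\le f+\eps u$ on $u\ge0$, because $f$ vanishes near $u=0$. Shift $w$ in time and take its minimum with $m$.

Conversely, given a barrier $w$, put $\tilde w=w+\eta e^{\mu\sigma}$, where $0<\mu\le\lambda$ and $\mu|k|^2\le\frac12$ on $\Gamma$. Considering $\sigma\le0$ and $\sigma\ge0$ separately, we see that $f(x,\tilde w)\le f^\eta(x,w)$. Hence $\tilde w_t-\Delta\tilde w\ge f(x,\tilde w)+\frac12\mu\eta e^{\mu\sigma}$, and $\tilde w$ is comparable to $e^{\mu\sigma}$.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $f_1,f_2\in\G$ be slow on $\Gamma$, and let $f_1=0$ for $u\ge m_1$. Then $f=f_1(x,u)+f_2(x,u-m_1)$ is slow on $\Gamma$.
\end{lemma}

\begin{proof}
Take barriers $w_1,w_2$ with a common $\eta$, so small that $f_2=0$ for $u\le\eta$. Delay $w_2$ by a fixed time so that $w_2\le\eta/2$ for $\sigma\le0$. For $\sigma\le0$ we have $f^{\eta/2}(x,w_1+w_2)\le f_1^\eta(x,w_1)$. For $\sigma\ge0$ we have $w_1=m_1$, and so $f^{\eta/2}(x,w_1+w_2)\le f_2^\eta(x,w_2)$. A fixed time shift of $w_1+w_2$ is therefore a barrier.
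\end{proof}

The next lemma describes a periodic array of one-way walls. A front moving in the direction $-\nu$ first meets a layer which reacts only at low values of $u$. It then meets a layer which reacts only at high values.

\begin{lemma}[Walls]\label{lem:wall}
Let $G\in\G$ be slow on $\Gamma$. Let $\nu\in\R^n$, $|\nu|=1$, $R>0$, $0<\alpha<\beta<\beta'$ and $\gamma\ge0$, and assume that $G\ge\gamma$ for $\beta-\alpha\le u\le\beta'$. Put $d=L^{3/4}$ and $r_j=\nu\cdot x-jL$. The following holds for all large $L$. Suppose that $f\in\G$, $f\le G$, and that for all $j\in\Z$
\begin{enumerate}
\item[\rm(W1)] $f=0$ if $-d\le r_j\le0$ and $u\ge\alpha$;
\item[\rm(W2)] $f\le\gamma\one_{[\beta,\beta']}(u)$ if $-3d\le r_j\le-d$ and $u\ge\alpha$, and also if $-4d\le r_j\le-3d$.
\end{enumerate}
Then $f$ is slow on $\Gamma-[0,R]\nu$.
\end{lemma}

\begin{proof}
Let $k\in\Gamma$, and let $w$ be a barrier for $G$ at $k$ with constants $(2\eta,\lambda,C)$, where $C\ge m$. It is also a barrier for $f$ at $k$. We construct one at $k-s\nu$ for $0<s\le R$. Put
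\[
\sigma_j=\sigma+sjL,\qquad W_j(t,z)=w(t+sjL,z),\qquad E_j=e^{\sigma_j/L},
\]
and let $\kappa=\frac12L^{-1/2}$ and $B=(C+2)e^R$. For large $L$ we have
\[
W_j\le CE_j,\qquad E_{j+1}\le e^RE_j,\qquad Be^{-\kappa d}\le\min(\eta,1).
\]
Moreover $E_je^{\kappa r_j}$ is a supersolution of the heat equation, since $|\kappa\nu-k/L|^2\le1/L$. Define
\[
A_j=\alpha+W_j+BE_je^{\kappa r_j}\ \ (r_j\le0),\qquad
V_j=W_j+BE_je^{\kappa(r_j+3d)}\ \ (r_j\le-3d).
\]
Let $\bar w$ be the minimum of $m$ and of all the $A_j,V_j$ defined at the given point. Locally only finitely many of them matter, because $W_j=m$ for large $j$.

On the boundaries of their domains, $A_j$ and $V_j$ are at least $BE_j$, whereas $V_{j+1}\le(C+1)e^RE_j<BE_j$. So they are not minimal near these boundaries. Also $(\partial_t-\Delta)A_j$ and $(\partial_t-\Delta)V_j$ are at least $G^{2\eta}(x,W_j)\ge0$. It therefore suffices to check that
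\[
f^\eta(x,\bar w)\le G^{2\eta}(x,W_j)
\]
wherever $\bar w<m$ and $\bar w\in\{A_j,V_j\}$. At such a point $W_j<m$, so $\sigma_j<0$ and $E_j\le1$. There are three cases.
\begin{itemize}
\item If $r_j\le-4d$, then $W_j\le\bar w\le V_j\le W_j+\eta$, and we use $f\le G$.
\item If $-4d\le r_j\le-d$, then $W_j\le\bar w\le A_j\le W_j+\alpha+\eta$, and $\bar w=A_j\ge\alpha$ when $r_j>-3d$. By (W2), $f^\eta(x,\bar w)\le\gamma$. It vanishes unless $\beta-\alpha-2\eta\le W_j\le\beta'$, in which case $G^{2\eta}(x,W_j)\ge\gamma$.
\item If $-d\le r_j\le0$, then $\bar w=A_j\ge\alpha$, and $f^\eta(x,\bar w)=0$ by (W1).
\end{itemize}

Finally let $\bar\sigma=t-(k-s\nu)\cdot z$, so that $\sigma_j=\bar\sigma-sr_j$. If $\bar\sigma\ge0$, then $W_j=m$ whenever $r_j\le0$, and so $\bar w=m$. Taking the least $j$ with $r_j\le-3d$, we get $\bar w\le V_j\le(C+B)e^{2R}e^{\bar\sigma/L}$ everywhere. The constants do not depend on $k$ or $s$, and Lemma \ref{lem:barrier} applies.
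\end{proof}

Let $\chi_L:\R\to[0,1]$ be smooth and $L$-periodic, equal to $0$ on $[-4d,0]$ and to $1$ outside $[-4d-1,1]+L\Z$. Apply the lemma with $\gamma=0$ to $\nu$ and, after a translation, to $-\nu$. For a rational unit vector $\nu$ and large $L\in\mathbb N$ this gives
\begin{equation}\label{inert}
G\text{ slow on }\Gamma\quad\Longrightarrow\quad\chi_L(\nu\cdot x)\,G\text{ slow on }\Gamma+[-R,R]\nu .
\end{equation}

\section{Construction of media}\label{s:constr}

\subsection{Sheets and stacks}

We say that $f\in\G$ has \textbf{range} $(\vartheta,m)$ if $f=0$ for $u\ge m$ and $f(\cdot,u)\not\equiv0$ for every $u\in(\vartheta,m)$. Let $\ell\ge0$ be periodic, with $Q_T\ell\ge\ell$ for some $T>0$ and $\vartheta<\operatorname{ess\,sup}\ell<m$. Then $Q_{jT}\ell$ increases to a time-periodic solution. Integration over a period cell shows that $f$ vanishes along this solution. So the solution is constant, and the constant is $m$. Hence (F1) holds with $P=m$, and $\ell$ is a seed. In particular, every constant in $(\vartheta,m)$ is a seed.

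We shall use the following classical result \cite{AW}.
\begin{enumerate}
\item[(AW)] Let $g\in\G$ be independent of $x$ and positive exactly on $(\vartheta,m)$. Its speed is $c_g|k|$, where $c_g>0$ is the speed of its planar front. For $b\in(\vartheta,m)$ there is $r_0$ such that $Q_t(b\one_{B_{r_0}})\to m$ uniformly on $\{|z|\le ct\}$, for every $c<c_g$.
\end{enumerate}

Put $M_\xi(k)=\sqrt{(p\cdot\xi)^2+q^2}$.

\begin{lemma}[Sheets]\label{lem:sheet}
Let $\xi\in\mathbb Q^n$ be zero or a unit vector. Let $v\in\R\xi\times\R$ be a rational vector with $|v|<a$, and let $\Gamma\subset\{aM_\xi<1\}$ be compact. There is $f\in\G$, with a range $(\vartheta,1)$, which is slow on $\Gamma$ and satisfies $c_f(k)\ge k\cdot v$ for all $k$.
\end{lemma}

\begin{proof}
The KPP reaction $\frac14a^2u(1-u)$ has speed $a$. By Lemma \ref{lem:speed}(iv), a suitable cut-off $g\in\G$ of it is positive exactly on some $(\vartheta,1)$ and satisfies $g\le\frac14a^2u$ and $c_g>|v|$. The function $e^{a^2\sigma/2}$ shows that $g$ is slow on compact subsets of $\{a|k|<1\}$. In particular it is slow on the projection of $\Gamma$ to $\R\xi\times\R$.

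Choose a rational orthonormal basis $\{\nu_i\}$ of $\xi^\perp\subset\R^n$; for $\xi\ne0$ use a rational orthogonal map sending $e_1$ to $\xi$, such as a reflection. By repeated use of \eqref{inert},
\[
f=g(u)\prod_i\chi_{L_i}(\nu_i\cdot x)
\]
is slow on $\Gamma$ if the $L_i$ are chosen successively large. Also $f=g$ in an arbitrarily wide neighbourhood of an affine subspace $z_1+\R\xi\times\R$.

Fix $b\in(\vartheta,1)$. By (AW) and Lemma \ref{lem:loc} there are $r_0$ and $T\in\mathbb N$ such that, if the $L_i$ are large,
\[
Q_T\big(b\one_{B_{r_0}(z)}\big)\ge b\one_{B_{r_0}(z+Tv)}
\]
for all $z$ in this subspace. Replacing $T$ by a multiple, we may assume that $Tv$ belongs to the group of periods $L\Z^n\times\R$ of $f$. Let $\ell=b$ on $B_{r_0}(z_1)+L\Z^n\times\R$ and $\ell=0$ elsewhere. Then $Q_T\ell\ge\ell$, so $\ell$ is a seed. Moreover $Q_{jT}[\ell]_C\ge[\ell]_{jTk\cdot v-C}$ for large $C$. Now apply Lemma \ref{lem:speed}(iii).
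\end{proof}

\begin{lemma}[Stacks]\label{lem:stack}
Let $f_1,f_2\in\G$ have ranges $(\vartheta_1,m_1)$ and $(\vartheta_2,m_2)$. Then $f=f_1(x,u)+f_2(x,u-m_1)$ satisfies $c_f\ge\min(c_{f_1},c_{f_2})$.
\end{lemma}

\begin{proof}
Fix $k\ne0$, $c_1<\min(c_{f_1}(k),c_{f_2}(k))$ and $b\in(\vartheta_2,m_2)$. There are $T,\delta>0$ such that, for all $\zeta$, the solution operator of $f_2$ satisfies $Q_T([b]_\zeta-\delta)\ge b+\delta$ on $\{k\cdot z\le\zeta+c_1T\}$.

Let $u$ be the solution for $f$ with datum $[m_1+b]_0$. Since $f\ge f_1$, there is $C$ with $u\ge m_1-\delta$ on $\{k\cdot z\le c_1t-C\}$ for all $t\ge0$. Also $u-m_1$ is a supersolution for $f_2$. If $C'-C$ is large, Lemma \ref{lem:loc} and induction give $u(jT)\ge m_1+b$ on $\{k\cdot z\le c_1jT-C'\}$. Lemma \ref{lem:speed}(iii) completes the proof.
\end{proof}

\subsection{Separation of a point from a compact set}

\begin{pro}\label{pro:sep}
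Let $\Gamma\neq\emptyset$ be compact, and suppose that $k_0\not\preceq k$ for all $k\in\Gamma$. There is $f\in\G$, having a range, which is slow on $\Gamma$ and satisfies $c_f(k_0)>1$.
\end{pro}

\begin{proof}
For each $k\in\Gamma$ there is $\xi$, zero or a unit vector, with $N_\xi(k)<N_\xi(k_0)$. In particular $|q|<|k_0|$ on $\Gamma$. If $p_0=0$, Lemma \ref{lem:sheet} with $\xi=0$ gives the result. So let $p_0\ne0$.

\medskip
\emph{Step 1: choice of sheets.} Let $k\in\Gamma$ with $p\cdot p_0\ge0$, and take $\xi$ as above. If $\xi\cdot p_0\le0$, we may replace $\xi$ by $0$. If $\xi\cdot p_0>0>\xi\cdot p$, we replace $\xi$ by its normalized projection on $p^\perp$; this does not decrease $\xi\cdot p_0$. In all cases we obtain
\[
M_\xi(k)<M_\xi(k_0),\qquad\text{with }\xi=0\ \text{ or }\ \xi\cdot p_0>0 .
\]
Rational points are dense in the unit sphere, so $\xi$ may be taken rational. By compactness, finitely many such vectors $\xi_2,\dots,\xi_J$ suffice.

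Now take a rational unit vector $\nu$ close to $p_0/|p_0|$. Then $p_0\cdot\nu>0$, $\xi_i\cdot\nu\ge0$, and $|q|<M_\nu(k_0)$ on $\Gamma$. Moreover $\{k\in\Gamma:p\cdot\nu\ge0\}$ is covered by compact sets $\Gamma_2,\dots,\Gamma_J\subset\Gamma$ with
\[
M_{\xi_i}<M_{\xi_i}(k_0)\quad\text{on }\Gamma_i .
\]
The last inequality also holds for $i=1$ if we put $\xi_1=\nu$ and let $\Gamma_1$ be the projection of $\Gamma$ on $\{p\cdot\nu=0\}$. Let $R>\max_\Gamma|k|$.

Lemma \ref{lem:sheet} provides $f_1,\dots,f_J$ and vectors $v_i$ such that
\[
f_i\text{ is slow on }\Gamma_i,\qquad c_{f_i}(k)\ge k\cdot v_i,\qquad k_0\cdot v_i>1,\qquad\nu\cdot v_i\ge0 .
\]
Fix $c_1$ with $1<c_1<\min_ik_0\cdot v_i$.

\medskip
\emph{Step 2: definition of $f$.} For small $\omega>0$ put $u_0=0$, $u_i=\omega+\dots+\omega^i$ and
\[
F_i(x,u)=\omega^if_i\big(x,(u-u_{i-1})/\omega^i\big),\qquad F=F_1+\dots+F_J .
\]
Then $F$ has a range $(\vartheta,m)$ with $m=u_J$ and $\vartheta>u_{J-1}$. By Lemma \ref{lem:stack},
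\begin{equation}\label{ray}
c_F(k_0+s\nu)>c_1\quad\text{for all }s\ge0 .
\end{equation}

Choose $\vartheta<\alpha'<\alpha<\beta<\beta'<m$ and $\gamma>0$. Take $x$-independent $g_1,g_2,\Pi\in\G$, bounded by $\gamma$ and vanishing for $u\ge m$, such that
\begin{itemize}
\item $g_1$ is positive exactly on $(\beta,\beta')$, and $g_2$ exactly on $(\alpha',\alpha)$;
\item $\Pi=\gamma$ on $[\min(\alpha',\beta-\alpha),\beta']$.
\end{itemize}
The function $\sum_{j>i}F_j(x,u_{i-1}+u)$ is at most $C\omega u$ for $u\ge0$. So by (S), if first $\omega$ and then $\gamma$ are small, $G=F+\Pi$ is slow on $\Gamma_1$, and
\[
U_i(x,u)=\Big(\sum_{j\ge i}F_j+g_1+g_2\Big)(x,u_{i-1}+u)
\]
is slow on $\Gamma_i$ for each $i$.

Let $L\in\mathbb N$ be large, $d=L^{3/4}$ and $r=\nu\cdot x$. Intervals of $r$ are understood modulo $L$. Take smooth $L$-periodic functions $\chi^1,\chi^2$ with values in $[0,1]$ such that
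\begin{itemize}
\item $\chi^1=0$ on $[-d,0]$, and $\chi^1=1$ outside $[-d-1,1]$;
\item $\chi^2=0$ on $[-4d,-3d]$, and $\chi^2=1$ outside $[-4d-1,-3d+1]$.
\end{itemize}
Define
\[
f=\chi_L(r)F(x,u)+\chi^1(r)g_1(u)+\chi^2(r)g_2(u).
\]
It has range $(\vartheta,m)$, and its Lipschitz constant in $u$ is bounded independently of $L$.

\medskip
\emph{Step 3: $f$ is slow on $\Gamma$.} We have $f\le G$, and (W1) and (W2) hold. By Lemma \ref{lem:wall}, $f$ is slow on $\Gamma_1-[0,R]\nu$, which contains $\{k\in\Gamma:p\cdot\nu\le0\}$. By \eqref{inert}, $\chi_LF$ is slow on $\Gamma_1+[-R,R]\nu\supset\Gamma$. For $i\ge2$,
\[
f\le\chi_L\sum_{j<i}F_j+U_i(x,u-u_{i-1}).
\]
The first term is at most $\chi_LF$ and vanishes for $u\ge u_{i-1}$. By Lemma \ref{lem:split}, $f$ is slow on $\Gamma_i$. Hence it is slow on $\Gamma$.

\medskip
\emph{Step 4: $c_f(k_0)>1$.} Fix $b_1\in(\beta,\beta')$, $b_2\in(\alpha',\alpha)$ and $0<c_0<\min(c_{g_1},c_{g_2})$, and put $\Lambda=2c_1/c_0$. Let $\ell=b_2$ for $-2d<r\le d$ and $\ell=b_1$ elsewhere. This is a seed for $f$. Let
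\[
\Phi(z)=k_0\cdot z+\varphi(r),
\]
where $\varphi'$ is $L$-periodic, $0\le\varphi'\le\Lambda$, $\varphi'=\Lambda$ on $[-6d,d]$, $\varphi'=0$ outside $[-7d,2d]$, and $|\varphi''|\le C/d$. We claim that, if first $T$ and then $L$ are large,
\begin{equation}\label{step}
Q_T\big(\ell\,\one_{\{\Phi\le\Phi(z_0)-c_1T\}}\big)(z_0)\ge\ell(x_0)\quad\text{for every }z_0 .
\end{equation}
In each of the following cases we use Lemma \ref{lem:loc} in $B_{MT}(z_0)$.

Let $-5d\le\nu\cdot x_0\le-2d$. Then $f\ge g_1$ in this ball. On $B_{r_0}(z_0-c_0T\nu)$ we have $\ell=b_1$ and
\[
\Phi\le\Phi(z_0)-c_0\Lambda T+(|k_0|+\Lambda)r_0\le\Phi(z_0)-c_1T .
\]
By (AW), the left-hand side of \eqref{step} is at least $\beta'-o(1)>b_1$.

Let $-2d<\nu\cdot x_0\le d$. Then $f\ge g_2$ in the ball, and $\ell\ge b_2$. The same argument gives the lower bound $\alpha-o(1)>b_2=\ell(x_0)$.

For all other $z_0$ we have $f\ge F$ in the ball. There $\Phi$ differs by at most $1$ from its affine approximation at $z_0$, whose gradient lies in $k_0+[0,\Lambda]\nu$. Apply Lemma \ref{lem:speed}(ii) to $F$ and the seed $b_2$, with a speed slightly larger than $c_1$, as \eqref{ray} permits. It gives the lower bound $m-o(1)>b_1$. This proves \eqref{step}.

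The function $\Phi-(k_0+s_L\nu)\cdot z$ is bounded, where $s_L\le9\Lambda d/L$ is the mean of $\varphi'$. Iterating \eqref{step} and using Lemma \ref{lem:speed}(iii), we get $c_f(k_0+s_L\nu)\ge c_1$. Therefore $c_f(k_0)\ge c_1-Ms_L>1$ for large $L$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorems \ref{th:mono} and \ref{th:char}}

\begin{proof}[Proof of Theorem \ref{th:mono}]
Let $k(\tau)$, $0\le\tau\le1$, be an ascending arc on which $p$ and $q^2$ are smooth, and suppose that $c(k(0))>0$. Replace $q$ by $\sqrt{q^2+\delta(1+\tau)}$ with $\delta>0$ small. The new arc and its positive multiples satisfy the assumptions of Section \ref{s:entropy}. By Proposition \ref{pro:mono} and homogeneity, $c$ is at least as large at its end as at its start. Letting $\delta\to0$ gives $c(k(1))\ge c(k(0))$. The theorem follows from Lemma \ref{lem:order} and the evenness of $c$ in $q$.
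\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
Each of (iii)--(v) implies (ii), and (ii) implies (i) by Theorem \ref{th:mono}.

Let $H$ be admissible. Since $|k|=\max_{|\xi|\le1}N_\xi(k)$ is admissible, we may add a small multiple of it and assume $H>0$ on the sphere. Fix $\delta>0$ and put
\[
\Gamma=\{H\le1\},\qquad\Gamma'=\{H=1+\delta\}.
\]
It suffices to find a reaction of each type with $c\le1$ on $\Gamma$ and $c>1$ on $\Gamma'$. For then
\begin{equation}\label{sandwich}
H/(1+\delta)\le c\le H .
\end{equation}

Proposition \ref{pro:sep} applies to every $k_0\in\Gamma'$. By continuity of speeds and compactness, there are $f_1,\dots,f_J\in\G$, all slow on $\Gamma$, with $\max_ic_{f_i}>1$ on $\Gamma'$. After rescaling $u$, their ranges are $(\vartheta_i,1)$. For small $\omega\in(0,\frac12)$ put
\[
F(x,u)=\sum_{i=1}^J\omega^if_i(x,u/\omega^i).
\]
By (S), the functions $f_i(x,u+\omega)$ belong to $\G$ and are slow on $\Gamma$. Thus the $i$th term of $F$ is a slow reaction shifted upwards by $\omega^{i+1}$, while the later terms vanish for $u\ge\omega^{i+1}$. By repeated use of Lemma \ref{lem:split}, $F$ is slow on $\Gamma$. Let $\eps$ be the corresponding constant in (S), and choose $\vartheta\in(0,\frac14)$ with $F=0$ for $u\le2\vartheta$.

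Let $f=F+g(u)$, where $0\le g\le\frac12\eps u$ on $[0,1]$, and $g$ is either monostable or of ignition type with threshold $\vartheta$. Then $f$ is of the same type, and $c_f\le1$ on $\Gamma$ by (S). Moreover $f$ dominates each term of $F$, and the constant seeds of these terms are seeds for $f$. Lemma \ref{lem:speed}(ii) and (iii) give $c_f\ge\max_ic_{f_i}>1$ on $\Gamma'$. This proves (iii) and (iv).

For (v), take the ignition reaction $f$ just constructed and put
\[
f_\lambda=f+\lambda u(u-\vartheta)(1-u).
\]
For small $\lambda>0$ both speed bounds persist, by (S) and Lemma \ref{lem:speed}(iv), and $f_\lambda$ has the required signs. As $\lambda\to0$, its periodic steady states in $[0,1]$ accumulate only at those of $f$. These are the constants in $[0,\vartheta]\cup\{1\}$. So for small $\lambda$ they take values where $f_\lambda$ does not depend on $x$. If such a state is not constant, one of its partial derivatives is a sign-changing solution of the linearized equation, and the state is linearly unstable. The only constant state in $(0,1)$ is $\vartheta$, and $\partial_uf_\lambda>0$ there. Thus $f_\lambda$ is bistable.
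\end{proof}

\subsection{The planar case and the spreading shapes}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
For $n=1$, only the arcs (C1)--(C3) occur in Lemma \ref{lem:order}. Monotonicity along (C3) is (a). Monotonicity along (C2) is (b), because $H(p,q)=qH^*(\theta)/\sin\theta$ for $q>0$. Monotonicity along (C1) follows from (a) and homogeneity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shape}]
Let $h_z$ be the support function of $C_z$. We claim that $h_z$ is the least admissible function above $k\mapsto k\cdot z$. This is clear for $x=0$. Otherwise choose coordinates with $x=|x|e_1$, and assume $y\ge0$. Then
\[
h_z(k)=\begin{cases}p_1|x|+|q|y&\text{if }p_1>0\text{ and }|q||x|\le p_1y,\\ |z|\,N_{e_1}(k)&\text{otherwise.}\end{cases}
\]
This equals $\inf_{0<t\le1}\sqrt{|x|^2/t^2+y^2}\;N_{te_1}(k)$, so $h_z$ is admissible.

Let $H$ be admissible, with $H(k)\ge k\cdot z$ for all $k$. In the first case $H(k)\ge h_z(k)$ by evenness in $q$. In the second case write $p=(p_1,p_\perp)$ and define $k'$ by
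\[
(p_1',q')=N_{e_1}(k)\,\frac{(|x|,y)}{|z|},\qquad
p'_\perp=\begin{cases}(p_1/p_1')\,p_\perp&\text{if }p_1>0,\\ 0&\text{if }p_1\le0.\end{cases}
\]
Then $k'\preceq k$. For $p_1>0$ this follows from (C4), and for $p_1\le0$ from $|k'|=|q|$. Hence $H(k)\ge H(k')\ge k'\cdot z=h_z(k)$, which proves the claim.

If $z\in W_c$, Theorem \ref{th:mono} and the claim give $c\ge h_z$, that is, $C_z\subset W_c$. Conversely, the support function of an elongated body $W$ is $H=\sup_{z\in W}h_z$, which is admissible. The reactions satisfying \eqref{sandwich} have $(1+\delta)^{-1}W\subset W_c\subset W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Alfaro and T. Giletti, \emph{Varying the direction of propagation in reaction-diffusion equations in periodic media}, arXiv:1502.00209.

\bibitem{AW} D. G. Aronson and H. F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. \textbf{30} (1978), 33--76.

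\bibitem{BH} H. Berestycki and F. Hamel, \emph{Front propagation in periodic excitable media}, Comm. Pure Appl. Math. \textbf{55} (2002), 949--1032.

\bibitem{DG} W. Ding and T. Giletti, \emph{Admissible speeds in spatially periodic bistable reaction-diffusion equations}, arXiv:2006.05118.

\bibitem{GR} T. Giletti and L. Rossi, \emph{Pulsating solutions for multidimensional bistable and multistable equations}, arXiv:1901.07256.

\bibitem{Gu} H. Guo, \emph{Propagating speeds of bistable transition fronts in spatially periodic media}, arXiv:1706.03642.

\bibitem{GLLW} H. Guo, W.-T. Li, R. Liu and Z.-C. Wang, \emph{Curved fronts of bistable reaction-diffusion equations in spatially periodic media}, arXiv:2006.03711.

\bibitem{K} V. A. Kaimanovich, \emph{Brownian motion and harmonic functions on covering manifolds. An entropy approach}, Soviet Math. Dokl. \textbf{33} (1986), 812--816.

\bibitem{KKTS} N. Kinezaki, K. Kawasaki, F. Takasu and N. Shigesada, \emph{Modeling biological invasions into periodically fragmented environments}, Theor. Popul. Biol. \textbf{64} (2003), 291--302.

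\bibitem{LLM} X. Liang, X. Lin and H. Matano, \emph{Maximizing the spreading speed of KPP fronts in two-dimensional stratified media}, arXiv:1004.0572.

\bibitem{LZ} J. Lin and A. Zlato\v s, \emph{Stochastic homogenization for reaction-diffusion equations}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 813--871.

\bibitem{LL} S. Liu and Y. Lou, \emph{Monotonicity of principal eigenvalue for elliptic operators with incompressible flow: a functional approach}, arXiv:1709.05606.

\bibitem{Lou} B. Lou, \emph{Periodic travelling wave solutions of a curvature flow equation in the plane}, Tohoku Math. J. \textbf{59} (2007), 365--377.

\bibitem{N} G. Nadin, \emph{The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator}, SIAM J. Math. Anal. \textbf{41} (2010), 2388--2406.

\bibitem{NRRZ} J. Nolen, J.-M. Roquejoffre, L. Ryzhik and A. Zlato\v s, \emph{Existence and non-existence of Fisher-KPP transition fronts}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 217--246.

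\bibitem{Ro} L. Rossi, \emph{The Freidlin--G\"artner formula for general reaction terms}, arXiv:1503.09010.

\bibitem{SKT} N. Shigesada, K. Kawasaki and E. Teramoto, \emph{Traveling periodic waves in heterogeneous environments}, Theor. Popul. Biol. \textbf{30} (1986), 143--160.

\bibitem{W} H. F. Weinberger, \emph{On spreading speeds and traveling waves for growth and migration models in a periodic habitat}, J. Math. Biol. \textbf{45} (2002), 511--548.

\end{thebibliography}
\end{document}
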